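\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{GCD sums, one prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that any $N$ distinct positive integers $n_1,\dots,n_N$ satisfy
\[
\sum_{k,\ell=1}^N\frac{\gcd(n_k,n_\ell)}{\sqrt{n_kn_\ell}}
\le N\exp\left((2\sqrt2+o(1))\sqrt{\frac{\log N\log\log\log N}{\log\log N}}\right).
\]
This is the theorem of Bondarenko and Seip, with the optimal constant found by de la Bret\`eche and Tenenbaum. The proof is a direct induction on the number of primes involved. It needs no information about extremal sets and no reduction to square-free numbers.
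\end{abstract}

\maketitle

\section{Introduction}

How large can the greatest common divisor (GCD) sum
\begin{equation}\label{gcda}
\sum_{k,\ell=1}^N\frac{(\gcd(n_k,n_\ell))^{2\alpha}}{(n_kn_\ell)^\alpha}
\end{equation}
be when $n_1,\dots,n_N$ are distinct positive integers? The question comes from metric Diophantine approximation. G\'al \cite{G} answered it for $\alpha=1$, and Aistleitner, Berkes, and Seip \cite{ABS} did so for $1/2<\alpha<1$. For $\alpha=1/2$, Bondarenko and Seip \cite{BS} improved on the estimates of \cite{DH} and \cite{ABS} by showing that\footnote{We write $\log_2N:=\log\log N$ and $\log_3N:=\log\log\log N$, and we take $N\ge e^3$. The letters $p$ and $q$ denote primes. Implied constants are absolute unless a subscript indicates otherwise.}
\begin{equation}\label{gcdb}
\sum_{k,\ell=1}^N\frac{\gcd(n_k,n_\ell)}{\sqrt{n_kn_\ell}}
\ll N\exp\left(A\sqrt{\frac{\log N\log_3N}{\log_2N}}\right)
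\end{equation}
for some absolute constant $A<7$.

In this note we give a simpler proof of \eqref{gcdb}, in the following sharper form.

\begin{theorem}\label{main}
For some absolute constant $C$ and all integers $1\le n_1<\dots<n_N$, we have
\[
\sum_{k,\ell=1}^N\frac{\gcd(n_k,n_\ell)}{\sqrt{n_kn_\ell}}
\le N\exp\left(\Big(2\sqrt2+\frac{C}{\log_3N}\Big)\sqrt{\frac{\log N\log_3N}{\log_2N}}\right).
\]
In particular, \eqref{gcdb} holds with $A=3$.
\end{theorem}

Bondarenko and Seip later showed that the triple logarithm in \eqref{gcdb} is needed \cite{BS2}. The upper bound with constant $2\sqrt2+o(1)$ is due to de la Bret\`eche and Tenenbaum \cite{BT}, who also proved a matching lower bound. Our contribution is therefore the proof.

The argument in \cite{BS} has several stages. An arbitrary set is replaced by a divisor closed one, and a bound for spectral norms then reduces the problem to square-free numbers. Both steps rest on results from \cite{ABS}. Two further compression arguments produce an extremal square-free set that is ``complete''. A counting lemma limits the large prime factors occurring in such a set, and a weighted Cauchy--Schwarz inequality over least common multiples finishes the proof. The upper bound in \cite{BT} refines this method, and the recent work of Hauke-Treuer and Munsch \cite{HM} on rough numbers follows it in part. Lewko and Radziwi{\l}{\l} \cite{LR} found a short probabilistic approach to \eqref{gcda}, but at $\alpha=1/2$ it gives only $N\exp(O(\sqrt{\log N\log_2N}))$.

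We use none of these steps. We remove the primes from the given set one at a time, and bound the cost of each removal by an elementary inequality. The only results quoted are the classical estimates of Chebyshev and Mertens: for $x\ge3$,
\begin{equation}\label{primes}
\sum_{p\le x}\frac1{\sqrt p}\ll\frac{\sqrt x}{\log x},\qquad
\sum_{p\le x}\frac1p\ll\log_2x,\qquad
\sum_{p\le x}\frac{\log p}{p}=\log x+O(1).
\end{equation}

Inductions of this kind are well known. Ours is modelled on the tensorization step in the hypercontractive inequalities of Bonami \cite{Bo} and Beckner \cite{Be}, and it has the same shape as Kane and Tao's bound for additive energy in the cube \cite[Theorem~7]{KT}. Its closest arithmetic relative is the work of Green and Walker \cite{GW} on pairs of integers with a large GCD, which builds on ideas of Koukoulopoulos and Maynard \cite{KM}. Green and Walker also induct on the number of primes, with an exponent perturbed by $\eps$. Like our Lemma~\ref{local}, their Lemma~2.1 weighs diagonal against off-diagonal terms to show that one $p$-adic valuation dominates. In their work $\eps$ is fixed. The point here is that, when $\eps$ tends to $0$ and the cost of each prime is computed accurately, the induction alone gives the sharp bound.

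Section~\ref{split} describes the removal of one prime, Section~\ref{lemmas} bounds its cost and carries out the induction, and Section~\ref{proof} adds up the costs. Section~\ref{concluding} contains some remarks.

\section{Splitting a GCD sum at one prime}\label{split}

For finite sets $\cA$ and $\cB$ of positive integers, put
\[
S(\cA,\cB):=\sum_{m\in\cA}\sum_{n\in\cB}\frac{\gcd(m,n)}{\sqrt{mn}},\qquad S(\cA):=S(\cA,\cA).
\]
The identity $\gcd(m,n)=\sum_{d\mid m,\,d\mid n}\varphi(d)$ and the Cauchy--Schwarz inequality give
\[
S(\cA,\cB)=\sum_{d\ge1}\varphi(d)
\Bigg(\sum_{m\in\cA,\ d\mid m}\frac1{\sqrt m}\Bigg)
\Bigg(\sum_{n\in\cB,\ d\mid n}\frac1{\sqrt n}\Bigg)
\le\sqrt{S(\cA)S(\cB)}.
\]
Given a finite set $\cM$ of positive integers and a prime $p$, let
\[
\cM_i:=\{m:\ p\nmid m,\ p^im\in\cM\},\qquad i\ge0.
\]
Then $\cM$ is the disjoint union of the sets $p^i\cM_i$, and so
\begin{equation}\label{splitting}
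S(\cM)=\sum_{i,j\ge0}p^{-|i-j|/2}S(\cM_i,\cM_j)
\le\sum_{i,j\ge0}p^{-|i-j|/2}\sqrt{S(\cM_i)S(\cM_j)}.
\end{equation}

We will use \eqref{splitting} to compare $S(\cM)$ with $|\cM|^{1+\eps}$. The reason for the exponent is that $\sum_i|\cM_i|^{1+\eps}<|\cM|^{1+\eps}$ as soon as two of the $\cM_i$ are non-empty. For large $p$, this saving on the diagonal almost pays for the terms with $i\ne j$.

\section{Two lemmas on the cost of a prime}\label{lemmas}

Fix $N$ and $0<\eps\le1$, and set
\[
y:=\frac{64}{\eps^2},\qquad \tau_p:=\sum_{k\ge1}p^{-k/2}=\frac1{\sqrt p-1}.
\]
We define the cost of the prime $p$ to be
\[
c_p:=\begin{cases}
3\tau_p, & p\le ey,\\[1mm]
2\tau_p^2\Big(1+\dfrac1{\eps\log(p/y)}\Big), & ey<p\le Ny,\\[2mm]
0, & p>Ny.
\end{cases}
\]

\begin{lemma}\label{local}
Suppose that the numbers $x_0,x_1,\dots$ have sum $1$ and that each of them is either $0$ or at least $1/N$. Then, for every prime $p$,
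\[
Q:=\sum_{i,j\ge0}p^{-|i-j|/2}(x_ix_j)^{(1+\eps)/2}\le1+c_p.
\]
\end{lemma}

\begin{proof}
Let $x_r$ be a largest term, and put $u:=1-x_r$. For $i\ne r$ we have $x_i\le\min(u,1/2)$. Hence the diagonal part of $Q$ is
\[
\sum_ix_i^{1+\eps}\le1-\delta u,\qquad\text{where}\quad\delta:=1-\min(u,1/2)^\eps.
\]
For each $k\ge1$,
\[
\sum_i\min(x_i,x_{i+k})\le\sum_{i<r}x_i+\sum_{i\ge r}x_{i+k}\le u
\qquad\text{and}\qquad
\sum_i\max(x_i,x_{i+k})\le2,
\]
so $\sum_i\sqrt{x_ix_{i+k}}\le\sqrt{2u}$ by the Cauchy--Schwarz inequality. Since $(x_ix_j)^{(1+\eps)/2}\le\sqrt{x_ix_j}$, summing over $k=|i-j|$ gives
\begin{equation}\label{key}
Q-1\le2\tau_p\sqrt{2u}-\delta u\le\frac{2\tau_p^2}{\delta},
\end{equation}
where the second inequality comes from completing the square in $\sqrt u$. The first inequality shows that $Q\le1+3\tau_p$, which settles the case $p\le ey$.

Now let $p>ey$, so that in particular $\tau_p^2\le2/p$. We may assume that $Q>1$. The first inequality in \eqref{key} then forces $0<u<8\tau_p^2/\delta^2$. By concavity, $\delta\ge1-2^{-\eps}\ge\eps/2$. Since $u$ is a non-zero sum of terms $x_i$, we find that
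\[
\frac1N\le u<\frac{64}{\eps^2p}=\frac yp.
\]
Thus $p<Ny$. Moreover, we now have the better bound $\delta\ge1-e^{-s}$ with $s:=\eps\log(p/y)$, whence
\[
\frac1\delta\le1+\frac1{e^s-1}\le1+\frac1s.
\]
Inserting this into \eqref{key}, we get $Q-1\le c_p$.
\end{proof}

\begin{lemma}\label{global}
Let $\cM$ be a set of at most $N$ positive integers, all of whose prime factors lie in a finite set of primes $P$. Then
\[
S(\cM)\le|\cM|^{1+\eps}\prod_{p\in P}(1+c_p).
\]
\end{lemma}

\begin{proof}
We use induction on $|P|$. The claim is trivial if $\cM$ or $P$ is empty, because then $\cM\subseteq\{1\}$. Otherwise, choose $p$ in $P$, form the sets $\cM_i$, and put $x_i:=|\cM_i|/|\cM|$. The induction hypothesis applies to each $\cM_i$ with the set of primes $P\setminus\{p\}$, so \eqref{splitting} yields
\[
S(\cM)\le|\cM|^{1+\eps}\Bigg(\prod_{q\in P\setminus\{p\}}(1+c_q)\Bigg)
\sum_{i,j\ge0}p^{-|i-j|/2}(x_ix_j)^{(1+\eps)/2}.
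\]
By Lemma~\ref{local}, the last sum is at most $1+c_p$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $\cM:=\{n_1,\dots,n_N\}$. Since $S(\cM)\le N^2$, we may assume that $N$ is large. By Lemma~\ref{global},
\begin{equation}\label{logbound}
\log\frac{S(\cM)}N\le\eps\log N+\sum_pc_p.
\end{equation}

Put $L:=\log y$. By the first estimate in \eqref{primes}, the primes $p\le ey$ have total cost $\ll\sqrt y/L\ll1/(\eps L)$. For $p>ey$ we use $\tau_p^2=1/p+O(p^{-3/2})$; the error terms contribute $\ll\eps^{-1}y^{-1/2}\ll1$ in all. Together with the second estimate in \eqref{primes}, this gives
\begin{equation}\label{costs}
\sum_pc_p\le\frac2\eps\sum_{p>ey}\frac1{p\log(p/y)}+O\Big(\frac1{\eps L}+\log_2(Ny)\Big).
\end{equation}
On $[ey,\infty)$, the function $1/(\log x\,\log(x/y))$ decreases from $1/(L+1)$ to $0$. Partial summation and the third estimate in \eqref{primes} therefore show that
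\begin{equation}\label{integral}
\sum_{p>ey}\frac1{p\log(p/y)}
=\int_{ey}^\infty\frac{dx}{x\log x\,\log(x/y)}+O\Big(\frac1L\Big)
=\frac{\log(1+L)+O(1)}L.
\end{equation}

We now choose
\[
\eps:=\sqrt{\frac{2\log_3N}{\log N\log_2N}},
\]
so that $L=\log_2N+O(\log_3N)$. Combining \eqref{logbound}, \eqref{costs}, and \eqref{integral}, we obtain
\begin{align*}
\log\frac{S(\cM)}N
&\le\eps\log N+\frac{2\log_3N+O(1)}{\eps\log_2N}+O(\log_2N)\\
&=\Big(2\sqrt2+O\Big(\frac1{\log_3N}\Big)\Big)\sqrt{\frac{\log N\log_3N}{\log_2N}}.
\end{align*}
This is the first assertion of the theorem. The second follows because $2\sqrt2<3$. \qed

\section{Concluding remarks}\label{concluding}

\noindent 1. The triple logarithm comes from the integral in \eqref{integral}, and essentially the same integral appears in \cite{BS}. There the counterpart of $\log(p/y)$ is an auxiliary weight, chosen to match the counting lemma for complete sets. Here it arises from the factor $1-u^\eps$ in the diagonal saving.
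\vspace{2mm}

\noindent 2. If the $n_k$ are square-free, then only $x_0$ and $x_1$ can be non-zero in the induction, and $x_0x_1\le u$. We may then replace $\sqrt{2u}$ by $\sqrt u$ in \eqref{key}, which halves $c_p$ for $p>ey$. Dividing our choice of $\eps$ by $\sqrt2$, we get Theorem~\ref{main} with $2$ in place of $2\sqrt2$. By \cite{BT}, this constant is also optimal.
\vspace{2mm}

\noindent 3. The argument also applies to \eqref{gcda} with $1/2<\alpha<1$. One replaces $\varphi(d)$ by the positive function $d^{2\alpha}\prod_{p\mid d}(1-p^{-2\alpha})$ and $\tau_p$ by $1/(p^\alpha-1)$. By \eqref{key} and the bound $\delta\ge\eps/2$, the cost of $p$ is at most $\min(3\tau_p,4\tau_p^2/\eps)$. With $z:=\log N\log_2N$ and $\eps:=z^{-\alpha}$, Chebyshev's estimate shows that the total cost is $O_\alpha(z^{1-\alpha}/\log z)$. Hence \eqref{gcda} is at most
\[
N\exp\left(O_\alpha\Big(\frac{(\log N)^{1-\alpha}}{(\log_2N)^\alpha}\Big)\right),
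\]
which is the bound of \cite{ABS}.

\end{document}
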